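\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The prime power property of distance-regular graphs with the parameters of dual polar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distance-regular graph with the intersection array of the symplectic dual polar graph $C_D(q)$, where $q\geq 2$ is an arbitrary integer, is shown to exist only when $q$ is a prime power. This is proved for all $D\geq 8$, and for all $D\geq 4$ with finitely many possible exceptions $(D,q)$. The same is obtained for the array of the bipartite dual polar graph $D_n(q)$, with $n\geq 9$ and $n\geq 5$ respectively. Hence every bipartite $Q$-polynomial distance-regular graph of diameter at least $9$ has the array of a known graph. The proof is local and extracts a sharply $2$-transitive group from an interval of length four.
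\end{abstract}

\section{Introduction}

The classification of $P$- and $Q$-polynomial association schemes is a central problem of algebraic combinatorics \cite{BI,BCN,DKT}. Leonard's theorem expresses the intersection numbers of such a scheme in terms of a few parameters, one of which is a base $q$. In the known families of unbounded diameter coming from finite geometry, $|q|$ is a prime power. Nothing in the algebraic formulas seems to require this.

Dual polar graphs show the difficulty well. Their Terwilliger algebra is related to $U_q(sl_2)$ \cite{Wor}, and Bernard, Cramp\'e and Vinet \cite{BCV} decomposed the standard module of the symplectic graph $C_D(q)$ for $q$ prime. They observed that the resulting description of the adjacency and dual adjacency matrices makes no reference to a finite field, and asked whether it produces distance-regular graphs when $q$ is not a prime power. The same question is left open by the work of Caughman \cite{Cau} and Miklavi\v{c} \cite{Mik} on bipartite $Q$-polynomial distance-regular graphs. Their classification contains a family of arrays depending on an integer $q\geq 2$, for which graphs are known only when $q$ is a prime power.

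Projective spaces have been recovered from intersection numbers when a geometry of lines or of convex subgraphs is available, as in the theorems of Ray-Chaudhuri and Sprague \cite{RS}, Cameron \cite{Cam}, and Brouwer and Wilbrink \cite{BW}. The arrays considered here do not determine such a geometry. That of $D_n(q)$ is shared by the Hemmeter graphs \cite{BH} and by the graphs recently constructed by Qiao, Xia, Ge and Koolen \cite{QXGK}, in which some intervals of length three are not projective planes.

Our central result is that the prime power property is nevertheless forced, and for a local reason. Let a regular bipartite graph have
\begin{align*}
c_2=q+1,\qquad c_3=q^2+q+1,\qquad c_4=q^3+q^2+q+1 .
\end{align*}
We prove that \emph{$q$ is a prime power as soon as the valency is at least $C_0q^3$, where $C_0$ is an absolute constant}. The valency is always at least $c_4>q^3$, so only the constant can be weakened. Neither the $Q$-polynomial property nor a large diameter is needed. This answers the question of \cite{BCV} in the negative for all $D\geq 8$, and for all $D\geq 4$ up to finitely many pairs $(D,q)$. It also determines exactly which arrays in the list of Caughman and Miklavi\v{c} are realized by graphs.

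The paper proceeds as follows. In section \ref{s2}, we recall the arrays and reduce the symplectic case to the bipartite one. In section \ref{s3}, we compare intervals of length four with projective spaces. In section \ref{s4}, we construct three families of perspectivities inside a nearly projective interval. In section \ref{s5}, we obtain from them a sharply $2$-transitive group of degree $q$. The main theorem and its consequences are given in section \ref{s6}. The averaging estimates are proved in the appendix.

\section{Graphs with the parameters of dual polar graphs}
\label{s2}

All graphs are finite, simple and connected. We write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and $\Gamma(x)=\Gamma_1(x)$. For $y\in\Gamma_i(x)$, let $c_i$, $a_i$ and $b_i$ be the numbers of neighbors of $y$ at distance $i-1$, $i$ and $i+1$ from $x$. The graph is \textit{distance-regular} when these numbers depend only on $i$.

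Throughout, $q\geq 2$ is an integer and $[i]=(q^i-1)/(q-1)$. The \textit{dual polar array} with parameters $(D,q,\beta)$ is given by
\begin{align}
c_i=[i],\qquad b_i=\beta q^i[D-i],\qquad a_i=(\beta-1)[i]\qquad (0\leq i\leq D).
\label{array}
\end{align}
For $\beta=q$ we call it the array of $C_D(q)$, and for $\beta=1$ the array of $D_D(q)$. Graphs with the latter array are bipartite. Both arrays are realized when $q$ is a prime power \cite[Section 9.4]{BCN}. They are related by the extended bipartite double, which is the construction underlying the Hemmeter graphs \cite{BH}.

\begin{lemma}
If a distance-regular graph has the array of $C_D(q)$, then there is a distance-regular graph with the array of $D_{D+1}(q)$.
\label{double}
\end{lemma}
\begin{proof}
Take the vertices $(x,\eta)$ with $\eta\in\mathbb{Z}/2\mathbb{Z}$, and join $(x,0)$ to $(y,1)$ when $\mathrm{dist}(x,y)\leq 1$. This graph is bipartite of valency $1+q[D]=[D+1]$. The distance $i$ from $(x,\eta)$ to $(y,\eta')$ is the least integer $i\geq\mathrm{dist}(x,y)$ with the parity of $\eta-\eta'$. The number of neighbors of $(y,\eta')$ closer to $(x,\eta)$ is $c_i=[i]$ if $\mathrm{dist}(x,y)=i$. It is $1+a_{i-1}+c_{i-1}=[i]$ if $\mathrm{dist}(x,y)=i-1$.
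\end{proof}

We use the abbreviations
\begin{align*}
s=[2],\qquad t=[3],\qquad v=[4],\qquad g=vt/s=(q^2+1)t,\qquad n_0=q(q-1).
\end{align*}
A graph is said to be \textit{of type $q$} if it is bipartite and regular of valency $k>t$, and if all pairs of vertices at distance $2$, $3$ and $4$ have $c_2=s$, $c_3=t$ and $c_4=v$ respectively. Such a graph has pairs at distance four, so $k\geq v\geq 2t$ and
\begin{align}
k\geq b_1\geq b_2\geq b_3=k-t\geq k/2 .
\label{bk}
\end{align}
All constants implied by the notation $O(\cdot)$ are absolute.

\section{Intervals}
\label{s3}

The \textit{interval} $I(x,z)$ is the set of vertices on geodesics from $x$ to $z$. It is ordered by $a\leq a'$ when $a\in I(x,a')$, and the elements between $a$ and $a'$ then form $I(a,a')$. In this section the graph is only assumed to have $c_2=s$, $c_3=t$ and $c_4=v$.

\subsection{Intervals of length three}

The two middle levels of an interval $J$ of length three have $t$ elements each and induce an $s$-regular bipartite graph. We call the levels the \textit{sides} of $J$, and denote by $C(J)$ the number of $4$-cycles in this graph. For distinct $a,a'$ on the same side, let $\lambda_J(a,a')$ be their number of common neighbors on the other side. Its mean is $1$, because $sq=t-1$. Summing over the ordered pairs of either side, we get
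\begin{align}
\sum(\lambda_J-1)^2=\sum\lambda_J(\lambda_J-1)=4C(J).
\label{var}
\end{align}
In particular, $C(J)=0$ if and only if $J$ is a projective plane of order $q$.

\begin{lemma}
If $C(J)\neq 0$, then $C(J)>q/2$.
\label{gap}
\end{lemma}
\begin{proof}
Regard one side as points and the other as lines, and let the lines $L,L'$ share $j\geq 2$ points. For a point $p$ on $L$ but not on $L'$, we have
\begin{align*}
\sum_{m\in L'}\lambda_J(p,m)=\sum_{\ell\ni p}|\ell\cap L'| .
\end{align*}
Both sums have $s$ terms, and the term $\ell=L$ is at least $2$. So either $\lambda_J(p,m)\geq 2$ for some $m\in L'$, or $p$ lies on a line missing $L'$. Let $e$ and $f$ be the numbers of points $p$ with the first and the second property. Define $e'$ and $f'$ by exchanging $L$ and $L'$. Then $e+f\geq s-j$ and $e'+f'\geq s-j$.

Counting $4$-cycles by their pairs of points gives $C(J)\geq \max(e,e')+\binom j2$. Next, by \eqref{var}, $2C(J)$ is the sum of $(\lambda_J-1)^2$ over unordered pairs of lines. A line that misses one of $L,L'$ and meets the other in $r\geq 1$ points contributes $1+(r-1)^2\geq r$ through its pairs with $L$ and $L'$. Hence $2C(J)\geq (j-1)^2+f+f'$. Altogether,
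\begin{align*}
4C(J)\geq 2(s-j)+j(j-1)+(j-1)^2\geq 2q+1 .
\end{align*}
\end{proof}

Let $a$ and $b$ be non-adjacent and on opposite sides of $J$. The pair $(a,b)$ is \textit{clean} in $J$ if the edges between the neighbors of $a$ and the neighbors of $b$ form a perfect matching. If it is not clean, then $\lambda_J(a,a')\neq 1$ for a neighbor $a'$ of $b$, or $\lambda_J(b,b')\neq 1$ for a neighbor $b'$ of $a$. By \eqref{var}, at most $8s\,C(J)$ pairs $\{a,b\}$ fail to be clean.

\subsection{Intervals of length four}

Let $I=I(x,z)$ have length four. We call its elements at distance $1$, $2$ and $3$ from $x$ the \textit{points}, \textit{lines} and \textit{planes}, and use geometric language for the order relation. There are $v$ points, $g$ lines and $v$ planes. A line has $s$ points and lies in $s$ planes. A plane contains $t$ points and $t$ lines, and a point lies on $t$ lines and in $t$ planes. If a point lies in a plane, exactly $s$ lines are incident with both. These are the numbers of $PG(3,q)$, but two points may lie on several lines or on none.

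There are $2v$ subintervals of length three: the interval $I(x,\pi)$ for each plane $\pi$, which we identify with $\pi$, and the \textit{residue} $I(p,z)$ of each point $p$. Let $X(I)$ be the sum of $C(J)$ over these subintervals.

\begin{proposition}
If $X(I)\leq q/2$, then $q$ is a prime power.
\label{exact}
\end{proposition}
\begin{proof}
By lemma \ref{gap}, all planes and all residues are projective planes. Two lines through a point therefore lie in a common plane, and have no other common point. The $t$ lines through a point thus cover each of the $tq=v-1$ other points exactly once. We obtain a linear space in which any two meeting lines lie in a projective plane, so Veblen's axiom holds. The space has lines of size $q+1\geq 3$ and more than $t$ points. By the Veblen--Young theorem \cite{VY}, it is coordinatized by a division ring with $q$ elements.
\end{proof}

An interval with $X(I)\leq q/2$ is only guaranteed when the valency is of order $q^8$. For smaller valencies we need a weaker notion. Let $\lambda(u,u')$ be the number of lines of $I$ through two points, and $\lambda^*(\pi,\pi')$ the number of lines in two planes. Let $\mu(N,\pi)$ be the number of points common to a line $N$ and a plane $\pi$. We say that $I$ is \textit{$\varepsilon$-projective} if
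\begin{gather}
X(I)\leq\varepsilon q^6,\label{P1}\\
\sum_{u\neq u'}\lambda(\lambda-1)\leq\varepsilon q^6,\qquad
\sum_{\pi\neq \pi'}\lambda^*(\lambda^*-1)\leq\varepsilon q^6,\label{P2}\\
\sum_{N\not\leq\pi}\mu(\mu-1)\leq\varepsilon q^7,\label{P3}
\end{gather}
where the sums in \eqref{P2} run over ordered pairs.

\begin{proposition}
In a graph of type $q$ and valency $k$, the mean of $X(I)$ over the intervals of length four is at most
\begin{align}
\frac{(q^4-1)(q^3-1)\,q(q+1)}{2b_2}.
\label{meanX}
\end{align}
Moreover, some interval of length four is $\varepsilon$-projective with $\varepsilon=O(q^3/k)$.
\label{average}
\end{proposition}
\begin{proof}
The required counts are carried out in appendix \ref{app}.
\end{proof}

\section{Perspectivities in a nearly projective interval}
\label{s4}

In this section and the next, $I$ is a fixed $\varepsilon$-projective interval, and $\delta=\varepsilon+1/q$ is assumed to be smaller than a suitable absolute constant. We use the following bounds repeatedly.
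\begin{itemize}
\item[(a)] There are $O(\varepsilon q^6)$ triples $(J,a,a')$ with $\lambda_J(a,a')\neq 1$.
\item[(b)] There are $O(\varepsilon q^6)$ quadruples $(J,a,a',b)$ in which $b$ is one of at least two common neighbors of $a$ and $a'$ in $J$.
\item[(c)] There are $O(\varepsilon q^7)$ triples $(J,a,b)$ in which $a,b$ are non-adjacent, lie on opposite sides of $J$, and do not form a clean pair.
\item[(d)] There are at most $\varepsilon q^7$ pairs $N\not\leq\pi$ with $\mu(N,\pi)\neq 1$.
\end{itemize}
Here $J$ runs over the planes and residues, and the first three bounds follow from \eqref{var} and \eqref{P1}. For (d), note that $N$ lies outside $v-s=sq^2$ planes, and that the sum of $\mu(N,\pi)$ over these planes is $s(t-s)=sq^2$. So the sum in \eqref{P3} equals $\sum(\mu-1)^2$.

\subsection{Transversal lines}

A \textit{flag} $(M,\pi)$ is a line $M$ together with a plane $\pi\geq M$. A line $N$ is \textit{transversal} to this flag if
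\begin{itemize}
\item[(T1)] $N\not\leq\pi$, and $N$ and $\pi$ have exactly one common point $c$, which is not on $M$;
\item[(T2)] $(c,M)$ is clean in $\pi$, and $(N,\pi)$ is clean in the residue of $c$;
\item[(T3)] whenever a point $m$ of $M$ lies in a plane $\sigma\geq N$, some line through $c$ and $m$ lies in both $\pi$ and $\sigma$.
\end{itemize}
By (T2), the lines of $\pi$ through $c$ are matched by incidence with the points of $M$, and also with the planes through $N$. By (T3), the composite of these two matchings is the whole incidence relation between the points of $M$ and the planes through $N$. This relation is therefore a bijection, and it does not depend on $\pi$.

\begin{lemma}
There are $O(\delta q^9)$ triples $(M,\pi,N)$ such that $N$ is not transversal to the flag $(M,\pi)$.
\label{trans}
\end{lemma}
\begin{proof}
There are $vt^2=O(q^7)$ triples with $N\leq\pi$. By (d), there are $O(\varepsilon q^7)\,t$ further triples with $\mu(N,\pi)\neq1$. At most $vts\cdot t=O(q^8)$ triples have $c$ on $M$. This accounts for (T1).

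A pair that is not clean in (T2) determines the triple up to the choice of $N$ through $c$, or of $M$ in $\pi$. By (c), this gives $O(\varepsilon q^7)\,t$ triples.

Suppose finally that (T1) holds and that (T3) fails for $(m,\sigma)$. Then $\sigma\neq\pi$, and there are two cases.

If no line through $m$ lies in both $\pi$ and $\sigma$, then (a) applied to the residue of $m$ leaves $O(\varepsilon q^6)$ choices for $(m,\pi,\sigma)$. There are then $s$ choices for $M$ and $t$ for $N$.

Otherwise, let $\ell$ be such a line. A common point of $\ell$ and $N$ would lie in $\pi$ and hence be $c$, so $\ell$ misses $N$. By (a) applied to $\sigma$, there are $O(\varepsilon q^6)$ choices for $(\sigma,\ell,N)$. There are then $s$ choices for each of $m$, $\pi$ and $M$.

Both cases give $O(\varepsilon q^9)$ triples.
\end{proof}

\subsection{Tripods}

A \textit{tripod} is a point $o$ together with three distinct lines $M_1,M_2,M_3$ through $o$, such that:
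\begin{itemize}
\item for $i\neq j$, the lines $M_i$ and $M_j$ lie in exactly one common plane $\pi_{ij}$, and $o$ is their only common point;
\item $M_2$ is the only line lying in both $\pi_{12}$ and $\pi_{23}$.
\end{itemize}
A given flag occurs as $(M_i,\pi_{ij})$ in at most $s^2t=O(q^4)$ tripods. A given pair of planes occurs as $(\pi_{12},\pi_{23})$ in at most $s^3$ tripods.

\begin{lemma}
There are at least $q^9/2$ tripods.
\label{tripods}
\end{lemma}
\begin{proof}
There are $vt^3\geq q^9$ choices of a point and three lines through it. In $O(q^7)$ of them, two lines coincide. By (a) and (b), the first condition fails in $O(\varepsilon q^6)\,t$ of the others. Among the rest, at most $vts^3=O(q^8)$ have $\pi_{12}=\pi_{23}$. By \eqref{P2}, at most $\varepsilon q^6s^3$ have $\pi_{12}\neq\pi_{23}$ and $\lambda^*(\pi_{12},\pi_{23})\geq2$. In total, $O(\delta q^9)$ choices are excluded.
\end{proof}

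Fix a tripod, and let $M_i^*$ be the set of the $q$ points of $M_i$ other than $o$. For $i<j$, the plane $\pi_{ij}$ has exactly $t-2s+1=n_0$ points outside $M_i$ and $M_j$. Such a point $c$ is a \textit{center} if $(c,M_i)$ and $(c,M_j)$ are both clean in $\pi_{ij}$. The lines of $\pi_{ij}$ through a center $c$ match the points of $M_i$ with those of $M_j$, and they match $o$ with itself. They define a bijection
\begin{align*}
\varphi^{ij}_c:M_i^*\longrightarrow M_j^*,
\end{align*}
the \textit{perspectivity} with center $c$.

If a line $N$ is transversal to all six flags $(M_i,\pi_{ij})$, it meets each $\pi_{ij}$ in a center $c_{ij}$. We call $N$ \textit{good} if, in addition, $c_{12}\neq c_{23}$ and $N$ is the only line through these two points. Distinct good lines give distinct pairs $(c_{12},c_{23})$. The next lemma plays the role of Desargues' theorem.

\begin{lemma}
Every good line satisfies
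\begin{align}
\varphi^{13}_{c_{13}}=\varphi^{23}_{c_{23}}\circ\varphi^{12}_{c_{12}} .
\label{desargues}
\end{align}
For a uniformly random tripod, the expected number of lines that are not good is $O(\delta q^4)$.
\label{good}
\end{lemma}
\begin{proof}
Let $\psi_i$ be the bijection given by incidence from the points of $M_i$ to the planes through $N$. A line of $\pi_{ij}$ through $c_{ij}$ lies in a plane through $N$, so its points on $M_i$ and on $M_j$ lie in that same plane. Hence $\varphi^{ij}_{c_{ij}}$ is the restriction of $\psi_j^{-1}\psi_i$, and \eqref{desargues} follows.

By lemma \ref{tripods}, it remains to show that there are $O(\delta q^{13})$ pairs consisting of a tripod and a line that is not good for it. Failures of transversality account for $O(\delta q^9)\cdot O(q^4)$ pairs, by lemma \ref{trans}. Assume now that $N$ is transversal to the six flags.

Suppose that $c_{12}=c_{23}=c$. The line $\ell$ of $\pi_{12}$ through $c$ and $o$ differs from $M_2$, so it does not lie in $\pi_{23}$. It has the two points $o$ and $c$ in $\pi_{23}$. By \eqref{P3}, there are at most $\varepsilon q^7$ choices for $(\ell,\pi_{23},o,c)$. There are then $s$ choices for $\pi_{12}$, at most $s^2$ for $(M_1,M_3)$, and $t$ for $N$. This gives $O(\varepsilon q^{12})$ pairs.

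Suppose that $c_{12}\neq c_{23}$ lie on a second line. By \eqref{P2}, there are at most $\varepsilon q^6$ choices for $(c_{12},c_{23},N)$. There are then at most $t^2$ choices for $(\pi_{12},\pi_{23})$ and $s^3$ for the tripod. This gives $O(\varepsilon q^{13})$ pairs.
\end{proof}

In a projective plane, a perspectivity between $M_i^*$ and $M_j^*$ is determined by the images of two points. We need an approximate form of this fact, with an error term that involves $\varepsilon$ only. Let $(m_1,m_2)$ be an ordered pair of distinct points of $M_i^*$. A center $c$ of $\pi_{ij}$ is \textit{ambiguous} for this pair if the perspectivity of another center agrees with $\varphi^{ij}_c$ at both $m_1$ and $m_2$.

\begin{lemma}
Fix $i<j$. For a uniformly random tripod, the expected number of triples $(m_1,m_2,c)$ with $c$ ambiguous for $(m_1,m_2)$ is $O(\varepsilon q^3)$.
\label{ambiguous}
\end{lemma}
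\begin{proof}
We show that the total over all tripods is $O(\varepsilon q^{12})$. Write $\pi=\pi_{ij}$, and let $c'\neq c$ give the same images $m_1',m_2'$ as $c$. For $h=1,2$, let $\ell_h$ be the line of $\pi$ through $c,m_h,m_h'$, and $\ell_h'$ the line of $\pi$ through $c',m_h,m_h'$. Since $(c,M_i)$ is clean, $\ell_1\neq\ell_2$. One of three cases occurs.

\textbf{(I)} $\lambda_\pi(m_1,m_2)\geq 2$. By (b), there are $O(\varepsilon q^6)$ choices for $(\pi,m_1,m_2,M_i)$. There are then $O(q^4)$ choices for the tripod and at most $t$ for $c$.

\textbf{(II)} $\ell_h\neq\ell_h'$ for some $h$. By (b), there are $O(\varepsilon q^6)$ choices for $(\pi,m_h,m_h',\ell_h)$. There are then at most $s$ choices for $c$ and $s^2$ for $(M_i,M_j)$, which determine $o$. The third line of the tripod has at most $t$ choices, and the other point of $M_i$ has at most $s$.

\textbf{(III)} $\lambda_\pi(m_1,m_2)=1$, and $\ell_1,\ell_2$ both contain $c$ and $c'$. By (b), there are $O(\varepsilon q^6)$ choices for $(\pi,\ell_1,\ell_2,c)$. There are then at most $s^2$ choices for $(m_1,m_2)$, which determine $M_i$, and $O(q^4)$ for the tripod.

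Each case contributes $O(\varepsilon q^{12})$.
\end{proof}

\section{A sharply $2$-transitive group}
\label{s5}

Relation \eqref{desargues} holds for most pairs of centers, and it is an exact identity between permutations. The following standard lemma turns this into an exact group. The second half of its proof is Freiman's argument for sets of doubling less than $3/2$ \cite{Fre}.

\begin{lemma}
Let $A,B,C$ be subsets of a group, each with at most $n_0$ elements. Suppose that $ba\in C$ for at least $0.99\,n_0^2$ pairs $(a,b)\in A\times B$. Then there is $A_0\subseteq A$ with $|A_0|\geq0.9\,n_0$ such that $H=A_0^{-1}A_0$ is a subgroup of order less than $2n_0$.
\label{freiman}
\end{lemma}
\begin{proof}
Let $A_0=\{a\in A:|Ba\cap C|\geq 0.9\,n_0\}$. Then
\begin{align*}
0.99\,n_0^2\leq |A_0|\,n_0+0.9\,n_0\,(n_0-|A_0|),
\end{align*}
so $|A_0|\geq0.9\,n_0$. For $a,a'\in A_0$ we have $|Ba\cap Ba'|\geq0.8\,n_0$. Hence every $h\in A_0A_0^{-1}$ satisfies $|Bh\cap B|\geq0.8\,n_0$. The sum of $|Bh\cap B|$ over the whole group is $|B|^2$, so
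\begin{align*}
|A_0A_0^{-1}|\leq 1.25\,n_0<\tfrac32|A_0| .
\end{align*}
For $a,a'\in A_0$, the sets $aA_0^{-1}$ and $a'A_0^{-1}$ thus share more than $|A_0|/2$ elements. It follows that each element of $H$ has more than $|A_0|/2$ representations $a_1^{-1}a_2$ with $a_1,a_2\in A_0$. In particular, $|H|<2|A_0|\leq 2n_0$.

Either factor of a representation determines the other. Given $h,h'\in H$, some $a_2$ is therefore both a right factor for $h$ and a left factor for $h'$. Then $h=a_1^{-1}a_2$ and $h'=a_2^{-1}a_3$, so $hh'\in H$. The set $H$ is also closed under inversion.
\end{proof}

\begin{proposition}
There is an absolute constant $\varepsilon_0>0$ such that, if $q\geq1/\varepsilon_0$ and there is an $\varepsilon_0$-projective interval, then $q$ is a prime power.
\label{approx}
\end{proposition}
\begin{proof}
We have $g\geq q^4>n_0^2$ and $qn_0\geq q^3/2$. For $\varepsilon_0$ small enough, lemmas \ref{good} and \ref{ambiguous} and Markov's inequality provide a tripod with two properties:
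\begin{itemize}
\item at least $0.999\,n_0^2$ lines are good;
\item each of $\pi_{12}$ and $\pi_{23}$ has fewer than $qn_0/1000$ ambiguous triples.
\end{itemize}
Call a pair $(m_1,m_2)$ \textit{poor} if more than $n_0/1000$ centers are ambiguous for it. For each of the two planes, fewer than $q$ of the $n_0$ ordered pairs are poor.

Let $A$, $B$ and $C$ be the sets of perspectivities $\varphi^{12}_c$, $\varphi^{23}_c$ and $\varphi^{13}_c$. Each has at most $n_0$ elements. After numbering the points of each $M_i^*$, we regard them as subsets of the symmetric group on $q$ letters.

For each of $\pi_{12}$ and $\pi_{23}$, fix a pair that is not poor. Discard the good lines for which $c_{12}$ or $c_{23}$ is ambiguous for the chosen pair. A good line is determined by $(c_{12},c_{23})$, so at most $2n_0^2/1000$ lines are discarded. A center that is not ambiguous is determined by its perspectivity. The remaining lines thus give at least $0.997\,n_0^2$ distinct pairs $(a,b)\in A\times B$, and each satisfies $ba\in C$ by \eqref{desargues}. Lemma \ref{freiman} gives a set $A_0$ and a group $H=A_0^{-1}A_0$ of permutations of $M_1^*$, with $|H|<2n_0$.

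We claim that $H$ is $2$-transitive. Let $(m_1,m_2)$ be any pair in $M_1^*$ that is not poor. All but at most $n_0/1000$ elements of $A_0$ have a center that is not ambiguous for this pair, and these elements send it to distinct pairs. Composing with the inverse of a fixed element of $A_0$, we see that the $H$-orbit of $(m_1,m_2)$ contains more than $n_0/2$ pairs. There is only one orbit $\Delta$ of this size. Consequently, fewer than $q$ ordered pairs of distinct points lie outside $\Delta$.

By its uniqueness, $\Delta$ is invariant under reversing pairs. It is therefore contained in $\Omega\times \Omega$ for a single orbit $\Omega$ of points. A point outside $\Omega$ would give $2(q-1)\geq q$ pairs outside $\Delta$, so $H$ is transitive. Every orbit of pairs then has at least $q$ elements, so $\Delta$ is the only one. This proves the claim.

The order of $H$ is now a multiple of $q(q-1)=n_0$, and it is less than $2n_0$. Hence $H$ is sharply $2$-transitive. By Jordan's theorem, a finite sharply $2$-transitive group has prime power degree \cite[Section 7.6]{DM}.
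\end{proof}

\section{The prime power theorem}
\label{s6}

\subsection{The local statement}

\begin{theorem}
There is an absolute constant $C_0$ with the following property. Let $\Gamma$ be a graph of type $q$ and valency $k$. If
\begin{align*}
k\geq (q+1)(q^7+1)\qquad\text{or}\qquad k\geq C_0\,q^3,
\end{align*}
then $q$ is a prime power.
\label{main}
\end{theorem}
\begin{proof}
The first inequality says that $b_2\geq q^7(q+1)$. The bound \eqref{meanX} is then less than $q/2$, and proposition \ref{exact} applies to some interval.

For the second, take $C_0$ large enough for two purposes. First, $k\geq C_0q^3$ should imply the first inequality for the finitely many $q<1/\varepsilon_0$. Second, it should imply that the interval given by proposition \ref{average} is $\varepsilon_0$-projective. Proposition \ref{approx} then covers all $q\geq1/\varepsilon_0$.
\end{proof}

\subsection{Consequences for intersection arrays}

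\begin{theorem}
Let $q\geq2$ be an integer that is not a prime power.
\begin{itemize}
\item[(i)] No distance-regular graph has the array of $D_n(q)$ if $n\geq9$, or if $n\geq5$ and $q^{n-4}\geq C_0$.
\item[(ii)] No distance-regular graph has the array of $C_D(q)$ if $D\geq8$, or if $D\geq4$ and $q^{D-3}\geq C_0$.
\end{itemize}
In particular, at most finitely many of these arrays with $n\geq5$ or $D\geq4$ are realized by a graph.
\label{arrays}
\end{theorem}
\begin{proof}
A graph with the array of $D_n(q)$, $n\geq 5$, is of type $q$ and has valency $[n]>q^{n-1}$. Since $[9]\geq(q+1)(q^7+1)$, theorem \ref{main} gives (i). Lemma \ref{double} reduces (ii) to (i).
\end{proof}

The theorem of Caughman \cite{Cau} for $D\geq12$ and Miklavi\v{c} \cite{Mik} for $9\leq D\leq11$ is the following. A bipartite $Q$-polynomial distance-regular graph of diameter $D\geq9$ is the $2D$-cycle, the $D$-cube or the folded $2D$-cube, or it has the array of $D_D(q)$ for an integer $q\geq2$. Combining it with theorem \ref{arrays}, we obtain:

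\begin{corollary}
A bipartite $Q$-polynomial distance-regular graph of diameter $D\geq9$ is the $2D$-cycle, the $D$-cube or the folded $2D$-cube, or it has the intersection array of the dual polar graph $D_D(q)$ for a prime power $q$.
\end{corollary}

Proposition \ref{exact} does not require the graph to be bipartite. It also covers the Hermitian and elliptic arrays, for which $\beta\in\{q^{1/2},q^{3/2},q^2\}$.

\begin{proposition}
If a distance-regular graph has the array \eqref{array} with $D\geq10$ and $1\leq\beta\leq q^2$, then $q$ is a prime power.
\end{proposition}
\begin{proof}
We may assume $q\geq6$, so that $vts<2q^6$. Both terms in the bracket of \eqref{general} below are at most $q^{3-D}\leq q^{-7}$. The mean of $X(I)$ is therefore less than $2$, and proposition \ref{exact} applies.
\end{proof}

\section{Concluding remarks}

We have shown that three intersection numbers force the base $q$ of a regular bipartite graph to be a prime power, once the valency exceeds a constant multiple of $c_4$. In particular, the matrices constructed in \cite{BCV} cannot come from a distance-regular graph for other integer values of $q$, in the range of theorem \ref{arrays}.

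Some cases remain open. The constant $C_0$ is effective, but we have not computed it, and finitely many pairs $(D,q)$ with $4\leq D\leq7$ are not excluded. The arrays of $C_3(q)$ and $D_4(q)$ are not covered for any $q$. For these, the relevant bipartite graph has $k=c_4$, and the averaging does not give a small $\varepsilon$. Finally, our results decide which arrays occur. They do not determine the graphs up to isomorphism.

\appendix
\section{Proof of proposition \ref{average}}
\label{app}

Let $(x,z)$ be a uniformly random ordered pair at distance four in a graph of type $q$, and let $I=I(x,z)$. Write $k_i=|\Gamma_i(x)|$, so that $k_2=kb_1/s$ and $k_3=k_2b_2/t$.

Every pair at distance three extends in $b_3$ ways at either end. A random plane or residue of $I$ is therefore a uniformly random interval of length three. Similarly, if $w$ is a random line of $I$, then $(x,w)$ is a uniformly random pair at distance two. Given this pair, $z$ is uniform among the $b_2b_3/s$ vertices of $\Gamma_4(x)\cap\Gamma_2(w)$.

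\bigskip
\noindent\textbf{The quantity $X(I)$.} Fix $x$. The sum of $4C(I(x,y))$ over $y\in\Gamma_3(x)$ counts the tuples $(w,u,u',w',y)$ such that:
\begin{itemize}
\item $w\neq w'$ lie in $\Gamma_2(x)$, and $u\neq u'$ lie in $\Gamma(x)$;
\item both $w$ and $w'$ are adjacent to $u$, $u'$ and $y$.
\end{itemize}
There are $k_2$ choices for $w$ and $sq$ for $(u,u')$. Since $c_2=q+1$, there are at most $q-1$ choices for $w'$, and then at most $q-1$ for $y$. Dividing by $k_3$, the mean of $4C(J)$ is at most $tsq(q-1)^2/b_2$. There are $2v$ subintervals, which gives \eqref{meanX}. By \eqref{bk}, this is $O(q^9/k)$.

The same count can be made in any distance-regular graph of diameter at least four with $c_2=s$, $c_3=t$ and $c_4=v$. If $u$ and $u'$ are not adjacent, the last factor $q-1$ becomes $\max(q-1,a_1)$. If they are adjacent, there are at most $ka_1^2$ choices for $(u,u',w)$, then $b_2$ for $y$. At most $q$ choices remain for $w'$ among the common neighbors of $u$ and $y$. In that setting, the mean of $X(I)$ is at most
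\begin{align}
\frac{vtsq}{2}\left[\frac{(q-1)\max(q-1,a_1)}{b_2}+\frac{a_1^2}{b_1}\right].
\label{general}
\end{align}

\bigskip
\noindent\textbf{The sums in \eqref{P2}.} Fix $x$ and $w\in\Gamma_2(x)$. There are $sq(q-1)$ choices of two distinct common neighbors $u,u'$ of $x$ and $w$, together with a further common neighbor $w'\notin\{x,w\}$ of $u$ and $u'$. We bound the probability that $w'\in I$, that is, that $z\in\Gamma_2(w')$.

Generate $z$ by one of the $b_2b_3$ paths $w,y,z$ leading away from $x$. At most $q-1$ of the vertices $y$ are adjacent to $w'$. Every other $y$ is at distance three from $w'$, because the graph is bipartite. Such a $y$ has only $t$ neighbors in $\Gamma_2(w')$. The probability is thus at most
\begin{align*}
\frac{q-1}{b_2}+\frac{t}{b_3}=O(q^2/k).
\end{align*}
As $I$ has $g$ lines, the mean of the first sum is $g\cdot sq(q-1)\cdot O(q^2/k)=O(q^9/k)$. Exchanging $x$ and $z$ gives the same bound for the second sum.

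\bigskip
\noindent\textbf{The sum in \eqref{P3}.} Fix $x$, a vertex $N\in\Gamma_2(x)$, and distinct common neighbors $u,u'$ of $x$ and $N$. We count the vertices $\pi\in\Gamma_3(x)\cap\Gamma_2(u)\cap\Gamma_2(u')$ that are not adjacent to $N$.

Each such $\pi$ is reached by $s$ paths $u,w,\pi$ with $w\notin\{x,N\}$. Of the vertices $w$, exactly $q-1$ are adjacent to $u'$, and each allows at most $b_2$ choices of $\pi$. Every other $w$ is at distance three from $u'$ and allows at most $t$ choices. The number of vertices $\pi$ is therefore at most
\begin{align*}
\frac{(q-1)b_2+tb_1}{s}=O(qk).
\end{align*}
Each of them is at distance three from $N$, so at most $t$ vertices $z$ are adjacent to $\pi$ and at distance two from $N$. The expected number of these $\pi$ that lie in $I$ is thus
\begin{align*}
O(qk)\cdot\frac{ts}{b_2b_3}=O(q^4/k).
\end{align*}
Multiplying by the $g\cdot sq$ choices of $(N,u,u')$ in $I$, the mean of the sum in \eqref{P3} is $O(q^{10}/k)$.

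\bigskip
Divide the four quantities in \eqref{P1}--\eqref{P3} by $q^6$, $q^6$, $q^6$ and $q^7$ respectively, and add them. The result has mean $O(q^3/k)$. Any interval on which it does not exceed its mean is $\varepsilon$-projective with $\varepsilon=O(q^3/k)$. \qed

\end{document}
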